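\documentclass{amsbook}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Jet}{\operatorname{Jet}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}
\frontmatter

\title{Invariant jet differentials of arbitrary rank and the exact range of their twists}
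\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jet differentials, Hasse-Schmidt differentials, foliations, movable slopes}

\begin{abstract}
We extend in two directions the theorem of Demailly and Cadorel on the existence
of jet differentials on varieties of general type. First, in any characteristic,
we construct negatively twisted invariant jet differentials for germs of every
dimension. Second, over the complex numbers, we remove the general type assumption
and find a necessary and sufficient condition on the twist: up to an ample error,
a line bundle twists a nonzero jet differential exactly when it twists a nonzero
covariant tensor. We show that this criterion is false in every positive
characteristic.
\end{abstract}

\maketitle
\tableofcontents

\chapter*{Introduction}

\section{Differential equations on projective varieties}

\subsection*{The existence theorem}
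According to the conjecture of Green-Griffiths and Lang, the entire curves of a
complex projective manifold of general type should all lie in one proper
subvariety. Guo, Hou and Xie \cite{GHX26} have recently given a proof for
surfaces, and the question is open in higher dimension. Their argument starts
from a differential equation satisfied by all entire curves. Such equations are
provided by the following result, where $E^{HS}_{k,m}\Omega_X$ is the bundle of
Hasse-Schmidt jet differentials of order $k$ and weight $m$. Over $\mathbb C$,
this is the Green-Griffiths bundle.

\begin{introthm}[Demailly \cite{Dem11} over $\mathbb C$, Cadorel \cite{Cad26}]
\label{thm:old}
Let $X$ be a smooth projective variety of general type over an algebraically
closed field, and let $A$ be ample. For $k\gg1$, the algebra
$E^{HS}_{k,\bullet}\Omega_X$ is big, and
$H^0(X,E^{HS}_{k,m}\Omega_X\otimes\cO(-A))\neq0$ for some $m$.
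\end{introthm}

The case of surfaces goes back to Green and Griffiths \cite{GG80}, and that of
hypersurfaces to Merker \cite{Mer15}. Over $\mathbb C$, the differentials can be
taken invariant under reparametrization, and there is a logarithmic version
\cite{Dem11,CDDR24}. Campana and P\u aun \cite{CP19} have shown that the
existence of such differentials forces $X$ to be of general type.

\subsection*{Two questions}
Demailly's proof gives a little more. On any projective manifold, it produces jet
differentials with values in a multiple of a line bundle $L$ whenever $L+tK_X$
is big for some $t\geq 0$. This condition is not necessary, as
Example~\ref{ex:threefold} shows. There is also an evident necessary condition:
the symbol of a jet differential is a covariant tensor with the same twist.
Our first question is to find the exact range of twists between these two bounds.

The second question concerns germs $f:(\mathbb A^r,0)\to X$ of dimension
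$r\geq2$. Pacienza and Rousseau \cite{PR11} have introduced the polynomial
differential operators of order $k$ such that
\begin{equation}\label{eq:inv}
P(f\circ\varphi)=\det(\varphi'(0))^m\,P(f)
\end{equation}
for every change of parameters $\varphi$. We call them \emph{invariant jet
differentials of rank $r$}, and write $E^r_{k,m}\Omega_X$ for the bundle they form.
For $r=1$, this is the Demailly-Semple subbundle of $E^{HS}_{k,m}\Omega_X$
\cite{Dem97}. Such an operator restricts to a pluricanonical form on every smooth
$r$-fold mapping to $X$. One can ask whether Theorem~\ref{thm:old} holds for
these bundles.

\section{Main results}

Let $X$ be a smooth projective variety of dimension $n$ over an algebraically
closed field $\Bbbk$, let $D$ be a simple normal crossing divisor, possibly empty,
and let $A$ be an ample line bundle. We put $\Omega=\Omega_X(\log D)$ and
$T=\Omega^\vee$.

\subsection*{Arbitrary rank and arbitrary characteristic}
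Our first theorem answers the second question.

\begin{introthm}\label{thm:rank}
Let $\Bbbk$ have any characteristic, and let $1\leq r\leq n$. Let $L$ be a line
bundle such that $L+t(K_X+D)$ is big for some $t\geq0$. Then there are
$m,N\geq1$ such that, for all $k\gg1$,
\[
H^0\big(X,E^r_{k,m}\Omega\otimes\cO(NL-A)\big)\neq0 .
\]
In particular, $H^0(X,E^r_{k,m}\Omega\otimes\cO(-A))\neq0$ if $K_X+D$ is big.
\end{introthm}

Such a nonvanishing implies maximal growth of the spaces of sections
(Lemma~\ref{lem:growth}). Theorem~\ref{thm:old} is thus the case $r=1$, $D=0$,
$L=0$. The higher ranks have the following consequence.

\begin{introcor}\label{cor:sub}
Assume that $K_X+D$ is big, and let $1\leq r\leq n$. There exist $m\geq1$ and a
nontrivial algebraic partial differential equation on $X$ with the following
property. Let $(Y,D_Y)$ be a projective log smooth pair of dimension $r$, and let
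$g:Y\to X$ be generically finite onto its image, with $g^{-1}(D)\subset D_Y$.
Then either $g$ solves the equation, or $m(K_Y+D_Y)-g^*A$ is effective. In the
latter case $(Y,D_Y)$ is of log general type.
\end{introcor}

Over $\mathbb C$, the last assertion can also be deduced from the case $r=1$ and
\cite{CP19}. That argument is not available in positive characteristic.

\subsection*{The exact range of twists}
A \emph{foliation} will be a saturated subsheaf $\cF\subsetneq T$ which is closed
under the Lie bracket. We write $\cN^*_\cF=(T/\cF)^\vee\subset\Omega$ and
$\Lambda_\cF=\det\cN^*_\cF$. The zero foliation gives $\Lambda_0=K_X+D$. If
$\alpha$ is a movable curve class, $\mu^{\max}_\alpha$ denotes the maximal
slope of a subsheaf. We can now answer the first question, with no positivity
assumption on $(X,D)$.

\begin{introthm}\label{thm:cone}
Assume that $\Bbbk=\mathbb C$, and let $1\leq r<n$. For a line bundle $L$ on $X$,
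the following are equivalent.
\begin{enumerate}
\item[(i)] $H^0(X,E^r_{k,m}\Omega\otimes\cO(NL-A))\neq0$ for some $k,m,N\geq1$.
\item[(ii)] $H^0(X,E^{HS}_{k,m}\Omega\otimes\cO(NL-A))\neq0$ for some $k,m,N\geq1$.
\item[(iii)] $H^0(X,\Omega^{\otimes\ell}\otimes\cO(NL-A))\neq0$ for some
$\ell\geq0$, $N\geq1$.
\item[(iv)] $L\cdot\alpha>0$ for every nonzero movable class $\alpha$ such that
$\mu_\alpha^{\max}(\Omega)\leq0$.
\item[(v)] $L+\sum_i t_i\Lambda_{\cF_i}$ is big for some finite family of
foliations $\cF_i$ and some $t_i\geq0$.
\end{enumerate}
\end{introthm}

So the evident necessary condition is sufficient, and the answer does not depend
on $r$. Demailly's criterion is the case of (v) where only the zero foliation
occurs. If $D=0$ and $X$ is not uniruled, the results of \cite{CP19} show that
no other foliation is needed (Remark~\ref{rem:RC}). In general the others do
contribute, already on rational threefolds. The range of $r$ is optimal, since
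for $r=n$ condition (i) is equivalent to Demailly's criterion.

\subsection*{Failure of the criterion in positive characteristic}
In view of Theorem~\ref{thm:rank}, one would hope that (iii) implies (ii) over
every field. This is true for surfaces (Remark~\ref{rem:surf}), but false in general.

\begin{introthm}\label{thm:charp}
Assume that $\operatorname{char}\Bbbk=p>0$. Let $D=0$, and let
\[
X=\Big\{\sum_{i=0}^{p+1}u_iz_i^p=0\Big\}\subset\PP^{p+1}_u\times\PP^{p+1}_z,
\qquad A=\cO(1,1).
\]
Then $X$ is smooth, and $L=\cO(p+2,1-p)$ satisfies {\rm(iii)} but not {\rm(ii)}.
\end{introthm}

We do not obtain a necessary and sufficient condition in positive characteristic
when $n\geq3$. Our results also say nothing about base loci.

\subsection*{Method}
As in \cite{Mer15,Cad26}, we bound $h^0-h^1$ from below on the graded object of a
filtration. As in \cite{Dem11,Cad26}, we then use a law of large numbers on a
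simplex. We apply this scheme to the space of unparametrized germs, with weight
$(j-1)^r$ on the derivatives of order $j$, so that the sections obtained are
invariant from the start.

The estimate is proved for an arbitrary bundle of formal discs. We can therefore
apply it to the formal leaf spaces of a foliation. These are only defined on the
regular locus of the foliation, and the main point is to extend them across the
singularities by a single rescaling, valid for all orders at once. Foliations of
codimension less than $r$ are treated with generalized Wronskians (see
\cite{Ete23} for these operators). Finally, the foliations in (v) come from
Harder-Narasimhan filtrations, by an argument of Miyaoka \cite{Miy87}, in the
form used in \cite{CP19}.

\section{Organization of the text}

\noindent\textbf{Chapter 1.} We define the jet differentials of a bundle of
formal discs.

\noindent\textbf{Chapter 2.} We prove the general existence theorem, and deduce
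Theorem~\ref{thm:rank} and Corollary~\ref{cor:sub}.

\noindent\textbf{Chapter 3.} We construct the jet differentials attached to a
foliation.

\noindent\textbf{Chapter 4.} We prove Theorems~\ref{thm:cone} and~\ref{thm:charp}.

\noindent\textbf{Annex A.} It contains two elementary estimates used in Chapter~2.

\chapter*{Notation and terminology}

\begin{itemize}
\item A \emph{variety} is an integral separated scheme of finite type over $\Bbbk$.
\item Line bundles and $\QQ$-line bundles are written additively. For a
$\QQ$-line bundle $L$, the notation $\cO(NL)$ supposes $N$ divisible enough.
\item A class $\alpha\in N_1(X)_{\mathbb R}$ is \emph{movable} if it is nonnegative
on all effective divisors. By \cite{BDPP13}, this agrees with the usual definition.
\item For a nonzero torsion free sheaf $\mathcal E$, we put
$\mu_\alpha(\mathcal E)=c_1(\mathcal E)\cdot\alpha/\operatorname{rk}\mathcal E$.
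We write $\mu^{\max}_\alpha(\mathcal E)$ for the largest slope of a subsheaf, and
$\mu^{\min}_\alpha(\mathcal E)=-\mu_\alpha^{\max}(\mathcal E^\vee)$ for the
smallest slope of a torsion free quotient.
\item On a normal variety, a section of a vector bundle extends across any closed
subset of codimension at least $2$. We refer to this as \emph{Hartogs' lemma}.
\end{itemize}

\mainmatter

\chapter{Formal discs and invariant jet differentials}

\emph{The characteristic of $\Bbbk$ is arbitrary in this chapter.}

\section{Main definitions}

\begin{defi}
A \emph{bundle of formal $q$-discs} on a variety $B$ is a sheaf $\cA$ of augmented
$\cO_B$-algebras which is Zariski locally of the form $\cO_B[[u_1,\dots,u_q]]$,
with augmentation ideal $\mathfrak n=(u_1,\dots,u_q)$. We call the $u_a$
\emph{coordinates}, and $G=\mathfrak n/\mathfrak n^2$ the \emph{cotangent bundle}
of $\cA$.
\end{defi}

\begin{ex}\label{ex:P}
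The sheaf $\cP$ of logarithmic principal parts of $(X,D)$ is a bundle of formal
$n$-discs with cotangent bundle $\Omega$. Outside $D$, it is the completion of
$X\times X$ along the diagonal, seen as an $\cO_X$-algebra through the first
projection. We write $\hat g$ for the pullback of a function $g$ by the second
projection. In \'etale coordinates with $D=\{z_1\cdots z_c=0\}$, we have
$\cP=\cO_X[[Z_1,\dots,Z_n]]$, where $Z_i=\hat z_i/z_i-1$ for $i\leq c$, and
$Z_i=\hat z_i-z_i$ for $i>c$. A morphism $g:Y\to X$ with $g^{-1}(D)\subset D_Y$
induces a morphism of disc bundles $g^*\cP_X\to\cP_Y$.
\end{ex}

Let $t=(t_1,\dots,t_r)$ and $k\geq1$. The augmented homomorphisms from $\cA$ to
$\cO_B[t]/(t)^{k+1}$ are parametrized by a bundle of affine spaces
$\Jet^r_k(\cA)\to B$. A jet $f$ is given by its coefficients:
\[
f^*u_a=\sum_{1\leq|\beta|\leq k}u_{a,\beta}\,t^\beta .
\]
We give the weight $|\beta|$ to $u_{a,\beta}$. The $k$-jets of automorphisms
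$\varphi$ of $(\mathbb A^r,0)$ act on $\Jet_k^r(\cA)$ by $f\mapsto f\circ\varphi$.

\begin{defi}
We denote by $E^r_{k,m}(\cA)$ the sheaf on $B$ of functions on $\Jet^r_k(\cA)$
that satisfy \eqref{eq:inv}. We put $E^r_{k,m}\Omega=E^r_{k,m}(\cP)$. The sheaf of
all functions of weight $m$ on $\Jet^1_k(\cP)$ is $E^{HS}_{k,m}\Omega$.
\end{defi}

These sheaves are vector bundles, trivialized by any choice of coordinates. They
increase with $k$, and a product of nonzero sections is nonzero. A morphism of
disc bundles $\cA\to\cA'$ induces a map $E^r_{k,m}(\cA)\to E^r_{k,m}(\cA')$. This
map is injective if coordinates of $\cA$ can be completed to coordinates of $\cA'$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $q=r$, then $E^r_{k,m}(\cA)=(\det G)^{\otimes m}$.
\item[(b)] The bundle of functions of a given weight on $\Jet^r_k(\cA)$ has a
finite filtration with quotients of the form $\bigotimes_\beta S^{l_\beta}G$.
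For the weight $rm$, this bundle contains $E^r_{k,m}(\cA)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The invertible jets form a dense orbit in each fiber. Hence a function
satisfying \eqref{eq:inv} is a multiple of the $m$-th power of the Jacobian
determinant.

(b) A change of coordinates acts on each vector $(u_{a,\beta})_a$ by the
transition matrix of $G$, up to terms of degree at least $2$ in the jet variables.
So it suffices to filter by the degree. For the last claim, apply \eqref{eq:inv}
to homotheties.
\end{proof}

\section{Effective twists and maximal growth}

\begin{defi}
A $\QQ$-line bundle $L$ on $X$ is \emph{$r$-effective} if
$H^0(X,E^r_{k,m}\Omega\otimes\cO(NL))\neq0$ for some $k,m,N\geq1$.
\end{defi}

By multiplying sections, we see that $r$-effective twists are stable under sums,
positive rational multiples, and addition of effective $\QQ$-divisors. It follows
that a line bundle $L$ satisfies condition (i) of Theorem~\ref{thm:cone} if and
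only if $L-\epsilon A$ is $r$-effective for some rational $\epsilon>0$.

\begin{lem}\label{lem:growth}
Let $0\neq P\in H^0(X,E^r_{k,m}\Omega\otimes\cO(NL-A))$, and put
$\kappa=(n-r)\big(\binom{k+r}{r}-1\big)$. There are $m_1,N_1\geq1$ and $c>0$ such
that, for all $j\geq1$,
\[
h^0\big(X,E^r_{k,jm_1}\Omega\otimes\cO(jN_1L)\big)\geq c\,j^{\,n+\kappa}.
\]
If $r=1$, the same holds for $E^{HS}_{k,jm_1}\Omega$ with the exponent $n+nk-1$.
\end{lem}

\begin{proof}
In a chart, let $\Delta$ be the Jacobian determinant of $(Z_1,\dots,Z_r)$ with
respect to $t$. Where $\Delta\neq0$, a jet expresses $Z_{r+1},\dots,Z_n$ as
functions of $Z_1,\dots,Z_r$. The $\kappa$ Taylor coefficients of these functions
are algebraically independent over $\Bbbk(X)$. For $m_0$ large, they have the form
$Q/\Delta^{m_0}$, with $Q$ a local section of $E^r_{k,m_0}\Omega$. Hence, for $l$
large, the ratios of global sections of $E^r_{k,m_0}\Omega\otimes\cO(lA)$ include
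$n+\kappa$ algebraically independent functions. Take the monomials of degree $j$
in these sections and multiply them by $P^{lj}$. This proves the first claim,
with $m_1=m_0+lm$ and $N_1=lN$. For the second one, use the $nk-1$ functions
$Z_{i,\beta}/Z_{1,1}^{\beta}$, $(i,\beta)\neq(1,1)$.
\end{proof}

\chapter{Existence of invariant jet differentials}

\emph{The characteristic of $\Bbbk$ is again arbitrary.}

\section{Statement of the result}

\begin{thm}\label{thm:disc}
Let $B$ be a normal projective variety, and let $\cA$ be a bundle of formal
$q$-discs on $B$, with cotangent bundle $G$. Let $L$ be a $\QQ$-line bundle such
that $\det G+L$ is big, and let $1\leq r\leq q$. Then
$H^0(B,E^r_{k,m}(\cA)\otimes\cO(NL))\neq0$ for some $k,m,N\geq1$.
\end{thm}

We first derive the two results announced in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Bigness is an open condition, so $K_X+D+(L-\epsilon A)/t$ is big for some rational
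$t,\epsilon>0$. Theorem~\ref{thm:disc}, applied to $\cP$, shows that
$L-\epsilon A$ is $r$-effective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
Take $0\neq P\in H^0(X,E^r_{k,m}\Omega\otimes\cO(-A))$. By Example~\ref{ex:P} and
Lemma~\ref{lem:basic}(a), $g^*P$ is a section of $m(K_Y+D_Y)-g^*A$. It vanishes
exactly when $g$ solves the equation $P=0$. If it does not vanish, then $K_Y+D_Y$
is big because $g^*A$ is.
\end{proof}

\section{Proof of the theorem}

The case $r=q$ follows from Lemma~\ref{lem:basic}(a). We assume that $r<q$ and
$k\geq2$.

\step{Step 1. We write germs as graphs.}
Let $\Gamma\to B$ be the Grassmann bundle of rank $r$ quotients of $G$, with its
tautological sequence
\[
0\longrightarrow R\longrightarrow G\longrightarrow Q\longrightarrow0 .
\]
The line bundle $\cK=\det Q$ is relatively ample. Let
$\mathrm{Imm}\subset\Jet^r_k(\cA)$ be the open set of jets whose linear part has
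rank $r$. It maps to $\Gamma$, and its complement has codimension $q-r+1\geq2$.

Locally on $\Gamma$, choose coordinates $(x_1,\dots,x_r,y_1,\dots,y_{q-r})$ of the
pullback of $\cA$ such that the classes of the $y_b$ span $R$. A jet in
$\mathrm{Imm}$ has a unique reparametrization of the form
\[
x=t,\qquad y_b=\sum_{2\leq|\beta|\leq k}y_{b,\beta}\,t^\beta .
\]
Thus the quotient $J$ of $\mathrm{Imm}$ by reparametrizations is a bundle of affine
spaces over $\Gamma$, with fiber coordinates $y_{b,\beta}$. A section
$\psi\cdot(x_1\wedge\dots\wedge x_r)^{\otimes m}$ of $m\cK$ on $J$ defines the
function $\psi\cdot\det(\partial x/\partial t)^m$ on $\mathrm{Imm}$, which
satisfies \eqref{eq:inv}. By Hartogs' lemma, it is therefore enough to find a
nonzero section of $m\cK+NL$ on $J$, with $m,N\geq1$.

\step{Step 2. We define a bundle of functions of bounded weight.}
Let $(x',y')$ be another system of coordinates as above. Then $y'_{b,\beta}$ is a
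universal polynomial in the $y_{c,\gamma}$, the Taylor coefficients of the change
of coordinates, and $\det(\partial x'/\partial x)(0)^{-1}$. Conjugation by a
homothety of the disc multiplies $y_{c,\gamma}$ by $\lambda^{|\gamma|-1}$,
$y'_{b,\beta}$ by $\lambda^{|\beta|-1}$, and a Taylor coefficient of order
$j\geq1$ by $\lambda^{j-1}$. Hence each monomial $\prod y_{c,\gamma}$ occurring in
$y'_{b,\beta}$ satisfies
\begin{equation}\label{eq:hom}
\sum(|\gamma|-1)\leq|\beta|-1 .
\end{equation}
In particular, the variables of order $|\beta|$ occur only linearly, with
coefficients that depend only on the linear part of the change of coordinates.
These coefficients form the transition matrix of $R\otimes(S^{|\beta|}Q)^\vee$.

We now give to $y_{b,\beta}$ the weight $a_{b,\beta}=(|\beta|-1)^r$. By
\eqref{eq:hom} and the superadditivity of $j\mapsto j^r$, changes of coordinates
do not increase weights. So the polynomials of weight at most $w$ form a vector
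bundle $\mathcal V_w$ on $\Gamma$.

\step{Step 3. We filter $\mathcal V_w$ by line bundles.}
Choose a birational morphism $Y\to\Gamma$, with $Y$ normal and projective, on which
$Q$ and $R$ have complete flags of subbundles. One can take the normalized closure
of a rational section of the product of their flag bundles. Let
$\xi_1,\dots,\xi_r$ and $\eta_1,\dots,\eta_{q-r}$ be the line bundle quotients of
these flags, and let $d=\dim Y$. We omit pullbacks from the notation. Since
$\Gamma$ is normal, a vector bundle on $\Gamma$ has the same sections on $\Gamma$
and on $Y$.

Use coordinates adapted to the flags. Order the $y_{b,\beta}$ by increasing
$|\beta|$, and within each order so that the linear parts of Step~2 are
triangular. Their diagonal entries are the transition functions of
\[
\chi_{b,\beta}=\eta_b-\beta_1\xi_1-\dots-\beta_r\xi_r .
\]
Number the pairs $(b,\beta)$ as $i=1,\dots,\nu-1$, and add an index $0$ with
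$a_0=1$ and $\chi_0=0$. The lexicographic order on monomials, starting from the
last variable, defines a filtration of $\mathcal V_w$ on $Y$. Its quotients are the
line bundles
\begin{equation}\label{eq:gr}
\sum_il_i\chi_i,\qquad l\in\mathbb N^\nu,\quad\sum_ia_il_i=w .
\end{equation}

\step{Step 4. We compute a mean and a variance.}
View the $\chi_i$ as vectors in the Euclidean space $\mathbb R^q$ with orthonormal
basis $(\xi,\eta)$, and put $v_i=\chi_i/a_i$. By symmetry,
\begin{equation}\label{eq:mean}
\sum_iv_i=b_k\det R-c_k\cK,\qquad
b_k=\sum_{j=2}^k\frac{\binom{j+r-1}{r-1}}{(j-1)^r}\geq\frac{\log k}{(r-1)!},
\end{equation}
where $c_k$ is a positive rational number. We claim that there is a vector $v$ with
\begin{equation}\label{eq:var}
\sum_i\|v_i-v\|^2=O(\log k).
\end{equation}
If $r\geq2$, take $v=0$. There are $O(j^{r-1})$ variables of order $j$, and for
them $\|v_i\|^2=O(j^{2-2r})$. So the sum is $O(\sum_{j\leq k}j^{1-r})$. If $r=1$,
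take $v=-\xi_1$. For a variable of order $j$ we have $v_i-v=(\eta_b-\xi_1)/(j-1)$,
so the sum is bounded.

For $\tau$ in the simplex $\{\tau\in\mathbb R_+^\nu:\sum\tau_i=1\}$, put
\[
\delta(\tau)=\frac1{b_k}\sum_i(\nu\tau_i-1)\,v_i .
\]
If $\tau$ is uniformly distributed, then \eqref{eq:mean}, \eqref{eq:var} and
Lemma~\ref{lem:simplex} give
\begin{equation}\label{eq:moment}
\mathbf E\,\|\delta(\tau)\|^d=O\big((\log k)^{-d/2}\big).
\end{equation}

\step{Step 5. We twist so that the mean becomes ample.}
Since $\det G+L$ is big on $B$ and $\cK$ is relatively ample,
$\det G+L+\epsilon\cK$ is big on $\Gamma$ for some rational $\epsilon>0$. By
Kodaira's lemma, we can write on $Y$
\[
\det G+L+\epsilon\cK\sim_\QQ H+F,
\]
with $H$ ample and $F$ effective. The data $Y,\epsilon,H,F$ do not depend on $k$.
For $w$ divisible enough, put
\[
N=\frac{w\,b_k}{\nu},\qquad m=\frac{w\,(c_k+(1+\epsilon)b_k)}{\nu},\qquad
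\mathcal W_w=\mathcal V_w\otimes\cO(m\cK+NL-NF).
\]
Recall that $\det G=\det R+\cK$. By \eqref{eq:gr} and \eqref{eq:mean}, the
quotients of the filtration of $\mathcal W_w$ are the line bundles
$N(H+\delta(\tau))$, where $\tau_i=a_il_i/w$.

The function $h^0-h^1$ is superadditive in short exact sequences. Hence
Lemma~\ref{lem:coh} gives constants $c,C>0$, independent of $k$, such that
\[
h^0(Y,\mathcal W_w)\geq N^d\sum_l\big(c-C\|\delta(\tau)\|^d\big)
\]
for $w$ large and divisible. As $w\to\infty$ with $k$ fixed, the average of the
terms of this sum tends to $c-C\,\mathbf E\|\delta(\tau)\|^d$, by convergence of
Riemann sums. By \eqref{eq:moment}, this limit is positive for $k$ large. So
$\mathcal W_w$ has a nonzero section. Multiplying it by the equation of $NF$, we
get a nonzero section of $m\cK+NL$ on $J$. By Step~1, this proves
Theorem~\ref{thm:disc}. \qed

\chapter{Jet differentials attached to a foliation}

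\emph{In this chapter, $\Bbbk$ has characteristic zero.}

\medskip
Let $\cF\subset T$ be a foliation of codimension $q\geq1$. Let $U\subset X$ be the
open set where $T/\cF$ is locally free. Its complement has codimension at least
$2$. Our goal is the following statement.

\begin{thm}\label{thm:fol}
For all $1\leq r<n$ and all rational $\epsilon>0$, the $\QQ$-line bundle
$\epsilon A-\Lambda_\cF$ is $r$-effective.
\end{thm}

\section{Formal leaf spaces}

In the charts of Example~\ref{ex:P}, we replace $Z_i$ by $\log(1+Z_i)$ for
$i\leq c$. Put $\partial_i=z_i\,\partial/\partial z_i$ for $i\leq c$, and
$\partial_i=\partial/\partial z_i$ for $i>c$. These vector fields commute and form
a frame of $T$. For any rational function $g$, Taylor's formula reads
\begin{equation}\label{eq:taylor}
\hat g=\sum_\gamma\frac{\partial^\gamma g}{\gamma!}\,Z^\gamma\in\Bbbk(X)[[Z]] .
\end{equation}
Rational vector fields act on $\Bbbk(X)[[Z]]$ through the second factor of
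$X\times X$. This action is $\Bbbk(X)$-linear, respects brackets, and does not
depend on the chart. Explicitly, $\sum g_i\partial_i$ acts as
$\sum\hat g_i\,\partial/\partial Z_i$. Let $\mathcal I\subset\Bbbk(X)[[Z]]$ be
the algebra of \emph{formal first integrals}, that is, of the series killed by $\cF$.

\begin{prop}\label{prop:ext}
There exist a normal projective variety $B$, a birational morphism $\pi:B\to X$
which is an isomorphism over $U$, and a bundle of formal $q$-discs $\cA$ on $B$,
such that $\cA|_U=\cP|_U\cap\mathcal I$. Over $U$, the cotangent bundle of $\cA$
is $\cN_\cF^*$, and coordinates of $\cA$ can be completed locally to coordinates
of $\cP$.
\end{prop}

\begin{proof}
\emph{Step 1. The model.} Take the closure of the section defined by $\cF|_U$ in
the Grassmann bundle of $T$, blow up the complement of $U$, and normalize. This
gives $\pi:B\to X$ such that $\cF|_U$ extends to a subbundle $\cF'\subset\pi^*T$,
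and such that $B\setminus U$ is the support of an effective Cartier divisor $\Sigma$.

A local section $\partial$ of $T$ preserves $\cO_U$, and $\cO_B$ is locally a
finitely generated algebra. So, after replacing $\Sigma$ by a multiple, we have
$s\,\partial(\cO_B)\subset\cO_B$ for every such $\partial$ and every local
equation $s$ of $\Sigma$. Since $\partial(s^2)=2s\,\partial s$, doubling $\Sigma$
also ensures that $\partial s\in\cO_B$. It follows that
$\partial(s^{-j}\cO_B)\subset s^{-j-1}\cO_B$ for all $j\geq0$.

\step{Step 2. Rescaling.} Put $W_i=Z_i/s$. A change of coordinates $Z'=\psi(Z)$
has no constant term, so $\psi(sW)/s$ has coefficients in $\cO_B$, and its linear
part is that of $\psi$. Hence the algebras $\cO_B[[W]]$ glue to a bundle of formal
discs $\cP'$ on $B$, equal to $\cP$ over $U$. By \eqref{eq:taylor} and Step~1,
\begin{equation}\label{eq:hhat}
\hat h\in\cO_B[[W]]\qquad\text{for all } h\in\cO_B .
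\end{equation}
We define $\cA=\cP'\cap\mathcal I$.

\step{Step 3. Integration.} Near any point of $B$, after renumbering, $\cF'$ has a
frame
\[
\zeta_b=\partial_b+\sum_{a\leq q}h_{ab}\,\partial_a\qquad(q<b\leq n),\qquad
h_{ab}\in\cO_B .
\]
The bracket of two of these fields lies in $\cF$ at the generic point and involves
only $\partial_1,\dots,\partial_q$. So it is zero. Multiplying the action of
$\zeta_b$ by the scalar $s$, we obtain the commuting operators
\[
\theta_b=\frac{\partial}{\partial W_b}+\sum_{a\leq q}\hat h_{ab}\,
\frac{\partial}{\partial W_a}.
\]
By \eqref{eq:hhat}, they are $\cO_B$-linear derivations of $\cO_B[[W]]$, and $\cA$
is their common kernel. Write $W''=(W_{q+1},\dots,W_n)$, and put
\[
u_a=\sum_{\gamma\in\mathbb N^{n-q}}\frac{(-W'')^\gamma}{\gamma!}\,
\theta^\gamma(W_a)\qquad(1\leq a\leq q).
\]
Since $\theta_b(W_{b'})=\delta_{bb'}$, we have $\theta_b(u_a)=0$. The linear part of
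$u_a$ is $W_a-\sum_bh_{ab}W_b$. Hence $(u,W'')$ is a system of coordinates of
$\cP'$, in which $\theta_b=\partial/\partial W_b$. Therefore
$\cA=\cO_B[[u_1,\dots,u_q]]$. Over $U$, the linear parts of the $u_a$ span the
annihilator of $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fol} when $r\leq q$]
Let $G$ be the cotangent bundle of $\cA$. Since $\pi^*A$ is big,
Theorem~\ref{thm:disc} applies to $L=\epsilon\pi^*A-\det G$. Restrict the resulting
section to $U$, where $\det G=\Lambda_\cF$ and
$E^r_{k,m}(\cA)\subset E^r_{k,m}\Omega$. We get a nonzero section of
$E^r_{k,m}\Omega\otimes\cO(N(\epsilon A-\Lambda_\cF))$ on $U$. It extends to $X$ by
Hartogs' lemma.
\end{proof}

\section{Wronskians along the leaves}

If $r>q$, a general germ of dimension $r$ meets the leaf through its origin in
dimension $e=r-q\geq1$. We take a Wronskian on this intersection.

\begin{proof}[Proof of Theorem~\ref{thm:fol} when $q<r<n$]
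We may assume that $A$ is very ample.

\step{Step 1. Construction.} Let $u_1,\dots,u_q$ be local coordinates of $\cA|_U$.
Let $\Jet^\circ\subset\Jet^r_k(\cP)|_U$ be the open set of jets $f$ such that the
linear parts of the $f^*u_a$ are independent. Its complement in $\Jet^r_k(\cP)$
has codimension at least $2$, because $r-q+1\geq2$. On $\Jet^\circ$, consider the
bundle of algebras
\[
\mathcal B=\cO[t]\big/\big((t)^{k+1}+(f^*u_1,\dots,f^*u_q)\big).
\]
Its graded object for the $(t)$-adic filtration is
$\bigoplus_{j\leq k}S^j\mathcal C$, where $\mathcal C=\cO^r/\cN^*_\cF$ has rank $e$.
Hence $\mathcal B$ has rank $\rho=\binom{k+e}{e}$, and
\[
\det\mathcal B=(\det\mathcal C)^{\otimes m}\cong\cO(-m\Lambda_\cF),\qquad
m=\frac1e\sum_{j\leq k}j\binom{j+e-1}{e-1}=\frac{\rho\,k}{e+1}.
\]
The last isomorphism uses the generator $dt_1\wedge\dots\wedge dt_r$ of $\det\cO^r$.

Let $\sigma_1,\dots,\sigma_\rho\in H^0(X,lA)$, seen as functions in a local
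trivialization of $lA$, and put
\[
\mathsf W(f)=f^*\hat\sigma_1\wedge\dots\wedge f^*\hat\sigma_\rho\in\det\mathcal B .
\]
If all the $\sigma_i$ are multiplied by a unit $g$, then $\mathsf W$ is multiplied
by $g^\rho$. Indeed, multiplication by $f^*\hat g$ is triangular on $\mathcal B$,
with diagonal entries $g$. A reparametrization $\varphi$ induces an isomorphism
$\mathcal B_f\to\mathcal B_{f\circ\varphi}$ which sends $\mathsf W(f)$ to
$\mathsf W(f\circ\varphi)$, and it multiplies $dt_1\wedge\dots\wedge dt_r$ by
$\det\varphi'(0)$. By Hartogs' lemma, we obtain
\[
\mathsf W\in H^0\big(X,E^r_{k,m}\Omega\otimes\cO(\rho lA-m\Lambda_\cF)\big).
\]
Since $\rho l/m=(e+1)l/k$, it remains to find nonzero Wronskians with $l/k$
arbitrarily small.

\step{Step 2. Nonvanishing.} Fix an integer $a\geq2$. A general projection of the
Veronese embedding by $\cO(a)$ is a finite morphism $\psi:\PP^e\to\PP^{e+1}$,
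birational onto a hypersurface. Let $g$ be a nonzero form on $\PP^e$ lying in the
conductor ideal. Sections of $\cO(l)$ on the hypersurface lift to $\PP^{e+1}$, so
\[
\psi^*H^0(\PP^{e+1},\cO(l))\supset g\cdot H^0(\PP^e,\cO(al-\deg g)).
\]
Take affine coordinates $\tau$ centered at a point where $g\neq0$, and affine
coordinates centered at its image. Then the polynomials of degree at most $l$ in
$\psi_1(\tau),\dots,\psi_{e+1}(\tau)$ span $\Bbbk[\tau]/(\tau)^{k+1}$, where
$k=al-\deg g$.

Let $x\in U\setminus D$ be a closed point. Complete $u_1,\dots,u_q$ to formal
coordinates at $x$ by functions $y_1,\dots,y_{n-q}$ which are ratios of sections
of $A$ with a common denominator. We have $e+1\leq n-q$, because $r<n$. Write
$t=(t',\tau)\in\mathbb A^q\times\mathbb A^e$, and consider the jet $f$ given by
\[
u=t',\qquad(y_1,\dots,y_{e+1})=\psi(\tau),\qquad y_i=0\ \text{ for } i>e+1 .
\]
Then $\mathcal B_f=\Bbbk[\tau]/(\tau)^{k+1}$ is spanned by sections of $lA$. So
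$\mathsf W(f)\neq0$ for suitable $\sigma_i$. Finally, $l/k\to1/a$ as $l\to\infty$,
and $a$ is arbitrary.
\end{proof}

\chapter{The range of twists}

\section{The complex case}

\emph{In this section, $\Bbbk=\mathbb C$.} We use two facts from \cite{GKP16},
valid for every movable class $\alpha$. Every torsion free sheaf has a
Harder-Narasimhan filtration for $\mu_\alpha$. Moreover, $\mu_\alpha^{\max}$ is
additive under tensor products taken modulo torsion, and hence so is
$\mu_\alpha^{\min}$.

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
\emph{Step 1. Each of {\rm(i)} and {\rm(ii)} implies {\rm(iii)}.} A nonzero section
of a filtered bundle gives a nonzero section of one of its quotients. The
quotients in Lemma~\ref{lem:basic}(b) embed in tensor powers of $\Omega$.

\step{Step 2. {\rm(iii)} implies {\rm(iv)}.} We have an injection
$\cO(A-NL)\to\Omega^{\otimes\ell}$. If $\mu_\alpha^{\max}(\Omega)\leq0$, then
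\[
(A-NL)\cdot\alpha\leq\ell\,\mu^{\max}_\alpha(\Omega)\leq0 .
\]
Moreover $A\cdot\alpha>0$ when $\alpha\neq0$. So $L\cdot\alpha>0$.

\step{Step 3. {\rm(iv)} implies {\rm(v)}.} The classes satisfying (v) form an open
convex cone in $N^1(X)_{\mathbb R}$. Its closure contains the effective classes
and all the $-\Lambda_\cF$. Suppose that $L$ is not in this cone. By the
Hahn-Banach theorem, there is a nonzero movable class $\alpha$ such that
$L\cdot\alpha\leq0$ and
\begin{equation}\label{eq:neg}
\Lambda_\cF\cdot\alpha\leq0\quad\text{for every foliation }\cF .
\end{equation}
By (iv), we have $\mu_\alpha^{\max}(\Omega)>0$, that is, $\mu_\alpha^{\min}(T)<0$.
Let $\cF$ be the part of the Harder-Narasimhan filtration of $T$ with positive
slopes; it may be zero. Then $T/\cF$ is torsion free, its Harder-Narasimhan slopes
are nonpositive, and one of them is negative. So $c_1(T/\cF)\cdot\alpha<0$.

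The Lie bracket induces an $\cO_X$-linear map
$(\cF\otimes\cF)/\text{torsion}\to T/\cF$. If $\cF\neq0$, its source has
$\mu_\alpha^{\min}>0$ and its target has $\mu_\alpha^{\max}\leq0$, so the map
vanishes. Thus $\cF$ is a foliation with $\Lambda_\cF\cdot\alpha>0$. This
contradicts \eqref{eq:neg}.

\step{Step 4. {\rm(v)} implies {\rm(i)} and {\rm(ii)}.} By openness, we may assume
that the family of foliations is nonempty and that the $t_i$ are positive and
rational. For $\epsilon>0$ small and rational, there is an effective $\QQ$-divisor
$F$ with
\[
L-\epsilon A\sim_\QQ F+\sum_it_i(\epsilon A-\Lambda_{\cF_i}).
\]
By Theorem~\ref{thm:fol}, the right hand side is $r$-effective for every
$1\leq r<n$. This gives (i), and the case $r=1$ gives (ii).
\end{proof}

\begin{rem}\label{rem:RC}
Assume that $D=0$. By \cite[Theorem~1.1]{CP19}, a foliation with
$\mu_\alpha^{\min}>0$ has algebraic leaves with rationally connected closures. So
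Step~3 shows that in (v) it is enough to use the zero foliation and the foliations
defined by rational maps with rationally connected fibers. If $X$ is not uniruled,
only the zero foliation remains.
\end{rem}

\begin{ex}\label{ex:threefold}
Let $C\subset\PP^2$ be a smooth octic. Blow up $\PP^2\times\PP^1$ along
$C\times\{0\}$, then along the intersection of the two components lying over $C$.
We obtain a rational threefold $f:X\to\PP^2$ with $f^*C=E_0+E_1+2E$. Here $E_0$ and
$E_1$ are the strict transforms of $C\times\PP^1$ and of the first exceptional
divisor, and $E$ is the second exceptional divisor. Let $H$ and $F$ be the
pullbacks of a line and of a point of $\PP^1$, and let $\cF$ be the foliation by
the fibers of $f$. Then
\[
\Lambda_\cF=-3H+E,\qquad K_X=-3H-2F+E_1+2E .
\]
Take the double cover of a general line branched at its eight points on $C$. On
this curve, choose a rational function of degree $b\geq6$ with a simple zero at
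each ramification point. The resulting curves lift to a covering family on $X$.
They avoid $E_0$ and $E_1$, and their class $\alpha$ satisfies $H\cdot\alpha=2$,
$F\cdot\alpha=b$ and $E\cdot\alpha=8$. Hence $\Lambda_\cF\cdot\alpha=2$ and
$K_X\cdot\alpha=10-2b<0$. For $j$ large, the line bundle $L=A-j\Lambda_\cF$
satisfies (v), although $L+tK_X$ is not pseudoeffective for any $t\geq0$.
\end{ex}

\section{Positive characteristic}

\emph{In this section, $\Bbbk$ has characteristic $p>0$.}

\begin{rem}\label{rem:surf}
If $n=2$, then (iii) still implies (i) for $r=1$, and hence (ii). Indeed, the
exact sequences
\[
0\to S^{a-1}\Omega\otimes\det\Omega\to S^a\Omega\otimes\Omega\to S^{a+1}\Omega\to0
\]
show that (iii) gives a nonzero section of some
$S^a\Omega\otimes\cO(b(K_X+D)+NL-A)$, with $a,b\geq0$. If $a=0$, we apply
Theorem~\ref{thm:rank}. If $a\geq1$, then $b(K_X+D)+NL-A$ is $1$-effective. So is
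$\epsilon A-(K_X+D)$, by Theorem~\ref{thm:disc}. We add $b$ times the second class
to the first, with $b\epsilon<1$.
\end{rem}

The variety of Theorem~\ref{thm:charp} is a variety of unseparated flags
\cite{HL93}. As in Koll\'ar's examples \cite{Kol95}, inseparability creates an
unexpected subsheaf of its cotangent bundle.

\begin{proof}[Proof of Theorem~\ref{thm:charp}]
\emph{Step 1. The tensor.} The differential of the equation is $\sum z_i^p\,du_i$.
So $X$ is smooth, and its conormal bundle $\cO(-1,-p)$ is a subbundle of the
pullback of $\Omega_{\PP^{p+1}_u}$. The quotient $\mathcal G$ is a direct summand of
$\Omega_X$ of rank $p$, with $\det\mathcal G=\cO(-p-1,p)=\cO(A-L)$.
Antisymmetrization embeds $\det\mathcal G$ in $\Omega_X^{\otimes p}$. This gives
(iii) with $N=1$.

\step{Step 2. Rational curves with a given jet.} Fix a $k$-jet on $X$, and extend
it to a formal arc $(\tilde u,\tilde z)$. After permuting and rescaling the
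coordinates, we may assume that $\tilde z_0=1$. Write
\[
\tilde u_i=\sum_{j=0}^{p-1}t^j\,\tilde w_{ji}^{\,p},\qquad\tilde w_{ji}\in\Bbbk[[t]].
\]
The equation of $X$ becomes the system $\sum_i\tilde w_{ji}\tilde z_i=0$ for
$0\leq j<p$. For $i\geq1$, let $w_{ji}$ and $z_i$ be the truncations of
$\tilde w_{ji}$ and $\tilde z_i$ in degree at most $k$. Put $z_0=1$ and
$w_{j0}=-\sum_{i\geq1}w_{ji}z_i$. These polynomials solve the system and agree with
the formal solution modulo $t^{k+1}$. Put $u_i=\sum_jt^jw_{ji}^p$.

The $p$ linear equations $\sum_{i\geq1}w_{ji}z'_i=0$ have $p+1$ unknowns. Let $z'$
be a nonzero polynomial solution, completed by $z'_0=0$. For every $M>k$, the pair
$(u,\,z+t^Mz')$ defines a morphism $g_M:\PP^1\to X$ with the given $k$-jet at $0$.
The degree of $g_M^*\cO(1,0)$ does not depend on $M$. The degree of
$g_M^*\cO(0,1)$ is at least $M$, since the coordinate of index $0$ of $z+t^Mz'$
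equals $1$.

\step{Step 3. Vanishing.} Let $b<0$, and let
$P\in H^0(X,E^{HS}_{k,m}\Omega_X\otimes\cO(a,b))$. For $M$ large, $g_M^*\cO(a,b)$ has
negative degree. By Lemma~\ref{lem:basic}(b), the bundle
$E^{HS}_{k,m}\Omega_{\PP^1}\otimes g_M^*\cO(a,b)$ is then filtered by line bundles
of negative degree. So $g_M^*P=0$, and $P$ vanishes on the chosen jet. This jet was
arbitrary, hence $P=0$. The second degree of $NL-A$ is $N(1-p)-1<0$, so (ii) fails.
\end{proof}

\appendix
\chapter{Two estimates}

\section{Cohomology near an ample class}

\begin{lem}\label{lem:coh}
Let $Y$ be a projective variety of dimension $d\geq1$, let $H$ be an ample
$\QQ$-line bundle, and let $M_1,\dots,M_q$ be line bundles. Identify
$\delta\in\mathbb R^q$ with $\sum\delta_iM_i$. There are $c,C>0$ such that, for all
$N$ large and divisible enough and all $\delta\in\frac1N\mathbb Z^q$,
\[
(h^0-h^1)\big(Y,N(H+\delta)\big)\geq\big(c-C\|\delta\|^d\big)N^d .
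\]
\end{lem}

\begin{proof}
Choose $\delta_0>0$ such that $\frac12H+\delta$ is nef whenever
$\|\delta\|\leq\delta_0$. Fujita's vanishing theorem \cite{Fuj83}, valid in every
characteristic, says that for $N$ large the sum of $\frac N2H$ and any nef line
bundle has no higher cohomology. For $\|\delta\|\leq\delta_0$, the left hand side
is therefore
\[
\chi\big(N(H+\delta)\big)=\frac{(H+\delta)^d}{d!}N^d+O(N^{d-1})\geq cN^d ,
\]
uniformly in $\delta$.

In general, the cohomology of a combination of finitely many fixed line bundles is
bounded by a polynomial of degree $d$ in the absolute values of the coefficients
(see \cite[Annex~A]{Cad26}). So $h^1\leq C_1(1+\|\delta\|)^dN^d$. It remains to
choose $C$ such that $c+C_1(1+\|\delta\|)^d\leq C\|\delta\|^d$ for
$\|\delta\|\geq\delta_0$.
\end{proof}

\section{Moments on a simplex}

\begin{lem}\label{lem:simplex}
Let $\tau$ be uniformly distributed in $\{\tau\in\mathbb R_+^\nu:\sum\tau_i=1\}$,
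and let $v,v_0,\dots,v_{\nu-1}$ be vectors of a Euclidean space. For every
$d\geq1$, there is a constant $C_d$ depending only on $d$ such that
\[
\mathbf E\Big\|\sum_i(\nu\tau_i-1)v_i\Big\|^d\leq
C_d\Big(\sum_i\|v_i-v\|^2\Big)^{d/2}.
\]
\end{lem}

\begin{proof}
Since $\sum(\nu\tau_i-1)=0$, we may assume that $v=0$. We have
$\mathbf E\,\tau_i=1/\nu$ and
$\mathbf E\,\tau_i\tau_j=(1+\delta_{ij})/(\nu(\nu+1))$. Hence
\[
\mathbf E\Big\|\sum_i(\nu\tau_i-1)v_i\Big\|^2
=\frac{\nu\sum_i\|v_i\|^2-\|\sum_iv_i\|^2}{\nu+1}\leq\sum_i\|v_i\|^2 .
\]
Borell's inequality (\cite{Bor74}, \cite[Appendix~III]{MS86}) states that
$\mathbf E\,\phi^d\leq C_d(\mathbf E\,\phi^2)^{d/2}$ for any seminorm $\phi$ and the
uniform probability on any convex body, whatever its dimension. We apply it to the
simplex, with the origin at its barycenter.
\end{proof}

\backmatter
\end{document}
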